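# Optimal extraction of quasinormal mode coefficients from an incompletely modeled ringdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasinormal mode (QNM) coefficient extracted from a merger simulation is usually called robust when it varies little with the start time and model of the fit. We replace this test by a necessary and sufficient criterion, and we find the most accurate extraction method. The waveform may contain numerical error of size $\varepsilon$ and an unknown remainder of size $R$. The remainder is assumed to be analytic in a sector of half-angle $\beta$ in complex time, which allows a branch-cut tail and infinitely many strongly damped modes. A linear fit with an explicit kernel then gives the exact set of coefficients compatible with the data. For a QNM of frequency $\omega$, its worst-case error is asymptotic to an explicit constant times $\varepsilon^{\theta}R^{1-\theta}$, where $\theta=1-\beta^{-1}\arctan|\mathrm{Im}\,\omega/\mathrm{Re}\,\omega|$. No method, linear or not, has a smaller worst-case error. In contrast, ordinary and greedy least-squares fits have a worst-case error proportional to $R$ even without numerical error, whichever fitting windows they use. All results are analytic, and no simulation data are analyzed.

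## I. INTRODUCTION

The remnant of a binary black hole merger relaxes by emitting quasinormal modes (QNMs). Its mass and spin fix the frequencies of these modes, while their expansion coefficients carry information about the progenitor binary. The coefficients are usually obtained by fitting numerical relativity (NR) waveforms [1,2]. Such a fit absorbs part of whatever has been left out of the model, so a small residual does not imply accurate coefficients [3].

The common safeguard is to require a coefficient to stay constant as the start time of the fit is varied [3,4]. Gao *et al.* [5] added a comparison among fitting models and a test based on the remnant parameters. They also used a greedy algorithm, related to that of Ref. [6], which freezes the lower overtones before fitting the higher ones. This made the $(2,2,2,+)$ coefficient of their waveform much more stable. They did not claim that their criteria are necessary and sufficient.

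Several other methods are now available. Variable projection finds more overtones and quadratic modes, again judged by stability [7,8]. Dyer and Moore [9] obtain posteriors from a Gaussian-process model of the numerical error. Weighted least squares reduces the influence of early times [10,11]. Li [12] bounds the errors in fitted frequencies in terms of the size of the residual. Redondo-Yuste, Yi and Berti [13] count the detectable modes, under the assumption that the signal consists of QNMs alone.

That assumption fails even in linear theory, where the Green function has a branch cut [14]. For scattered wave packets, Gupta and Oshita [15] find that the cut contributes about 1–10% of the QNM amplitude at the onset of ringdown. We know of no earlier result that determines how accurately a coefficient can be recovered when such content is present and its shape is unknown.

We solve this problem by using the behavior of the signal at complex times. A weakly damped QNM grows exponentially along rays on which tails and strongly damped modes still decay. Our main result, Theorem 2, gives the best attainable error, including its leading constant, and the fit of Theorem 1 attains it.

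The mathematical tools are classical. Optimal recovery under a quadratic constraint goes back to Golomb and Weinberger [16] and Miller [17], and Theorem 1 is an instance of that theory. The Mellin transform was applied to Laplace inversion by McWhirter and Pike [18]. Optimal power laws for extrapolating analytic functions appear in Refs. [19,20]. Those works estimate a function inside an analytic class, whereas we estimate the coefficients of components lying outside it. The new elements are the sector model of the remainder, the sharp error law, and the lower bound for greedy fits.

Section II describes the signal model and the fit. Section III gives the robustness criterion and the optimal error. Section IV compares the fit with the greedy algorithm, and Sec. V concludes. Appendix A treats finite fitting intervals, and Appendix B proves the bounds of Sec. IV.

## II. METHOD

### A. Conventions and definitions

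We measure time from the start of the fit and use data on $0<t<T\le\infty$. The $p$ spherical-harmonic signal modes being fitted form a vector $h(t)\in\mathbb C^p$, which we write as

$$
h=\sum_k C_k\psi_k+r+n,\qquad \psi_k(t)=v_k\,e^{-i\omega_kt}. \tag{1}
$$

The sum is finite, and the frequencies $\omega_k$ are known and distinct. The vector $v_k\neq0$ holds the spherical-spheroidal mixing coefficients of mode $k$ for those $p$ signal modes. Retrograde and quadratic modes are allowed. No assumption is made about the $C_k$. The term $r$ is the unmodeled physical signal, and $n$ is the numerical error.

Each mode has a damping rate and a damping angle,

$$
\gamma_k=-\mathrm{Im}\,\omega_k>0,\qquad \delta_k=\arctan\frac{\gamma_k}{|\mathrm{Re}\,\omega_k|}.
$$

We fix $0<\beta\le\pi/2$ and require $\delta_k<\beta$ for every mode in the sum. The symbols $\|\cdot\|$ and $\langle\cdot|\cdot\rangle$ denote the $L^2$ norm and inner product in time.

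### B. The unmodeled signal

We assume that $r$ lies in the Hardy space $H_\beta$ of the sector $|\arg t|<\beta$. This means that $r$ is analytic there, with uniformly bounded $L^2$ norms on rays from the origin. Its norm is

$$
\|r\|_\beta^2=\frac12\sum_\pm\int_0^\infty|r(\rho e^{\pm i\beta})|^2\,d\rho .
$$

A damped sinusoid with damping angle $\delta>\beta$ belongs to $H_\beta$, since

$$
\|e^{-i\omega t}\|_\beta^2=\frac1{4|\omega|}\left[\frac1{\sin(\delta-\beta)}+\frac1{\sin(\delta+\beta)}\right]. \tag{2}
$$

So does every norm-convergent sum or integral of such terms, whatever their frequencies. The space also contains the tails $(t+t_0)^{-\nu}$ with $t_0>0$ and $\nu>1/2$, and the branch-cut integrals

$$
r(t)=\int_0^\infty \varrho(y)e^{-yt}\,dy,\qquad \|r\|_\beta^2\le\|r\|_{\pi/2}^2=\pi\|\varrho\|^2 . \tag{3}
$$

The split in Eq. (1) is the one produced by bending the frequency contour of Ref. [14] onto two rays in the lower half-plane. Poles above the rays give the sum, and the integrals along the rays give $r$. For a nonlinear waveform, $r\in H_\beta$ is an assumption. Any weakly damped mode omitted from the sum must be counted in $n$.

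We call a decomposition (1) *admissible* if

$$
\frac{\|n\|^2}{\varepsilon^2}+\frac{\|r\|_\beta^2}{R^2}\le1. \tag{4}
$$

Using the separate bounds $\|n\|\le\varepsilon$ and $\|r\|_\beta\le R$ would change the optimal error by at most a factor $\sqrt2$. The *worst-case error* of a method is the supremum of its error in $C_k$ over all admissible decompositions.

The Mellin transform

$$
\tilde f(s)=\frac1{\sqrt{2\pi}}\int_0^\infty f(t)\,t^{-1/2+is}\,dt
$$

is unitary from $L^2(0,\infty)$ to $L^2(\mathbb R)$. If $f$ is analytic and decays between the real axis and the ray $\arg t=\vartheta$, rotating the contour gives

$$
\int_0^\infty|f(\rho e^{i\vartheta})|^2d\rho=\int e^{2\vartheta s}|\tilde f(s)|^2ds. \tag{5}
$$

The Paley–Wiener theorem for a strip [21], applied in the variable $\ln t$, states that $H_\beta$ consists exactly of the functions for which

$$
\|r\|_\beta^2=\int\cosh(2\beta s)\,|\tilde r(s)|^2ds<\infty. \tag{6}
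$$

### C. Waveform fitting

Let $K$ be the operator that multiplies $\tilde f(s)$ by $\operatorname{sech}2\beta s$. Using $\int e^{isx}\operatorname{sech}(2\beta s)\,ds=(\pi/2\beta)\operatorname{sech}(\pi x/4\beta)$, we find its kernel,

$$
K(t,t')=\frac1{2\beta}\,\frac{(tt')^{(q-1)/2}}{t^q+t'^q},\qquad q=\frac{\pi}{2\beta}. \tag{7}
$$

Let $K_T$ be the operator with this kernel on $(0,T)$, acting on each signal mode. Define

$$
\Sigma=\varepsilon^2+R^2K_T,\qquad N_T(f)^2=\langle f|\Sigma^{-1}f\rangle .
$$

The *sector fit* minimizes $N_T(h-\sum_kC_k\psi_k)$. Its solution is

$$
\hat C=G^{-1}A,\qquad G_{jk}=\langle\psi_j|\Sigma^{-1}\psi_k\rangle,\qquad A_j=\langle\psi_j|\Sigma^{-1}h\rangle . \tag{8}
$$

This is the usual multimode linear fit with a different inner product. We also define the misfit $\xi$ and the errors $\sigma_k$ by

$$
\xi=N_T\Big(h-\sum_k\hat C_k\psi_k\Big),\qquad \sigma_k^2=(G^{-1})_{kk}.
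$$

**Theorem 1.** *The data have an admissible decomposition if and only if $\xi\le1$. The values taken by $C_k$ in such decompositions fill exactly the disk*

$$
|C_k-\hat C_k|\le\sigma_k\sqrt{1-\xi^2}. \tag{9}
$$

*The sector fit has worst-case error $\sigma_k$, and no function of the data has a smaller one.*

*Proof.* Let $\mathcal J:H_\beta\to L^2(0,T)$ be restriction. Equation (6) gives $\mathcal J\mathcal J^*=K_T$. Thus the map $\mathcal A(n',r')=\varepsilon n'+R\mathcal Jr'$ satisfies $\mathcal A\mathcal A^*=\Sigma$, which has a bounded inverse. The preimage of $f$ with least norm is $\mathcal A^*\Sigma^{-1}f$, and therefore

$$
N_T(f)^2=\min_{r\in H_\beta}\left[\frac{\|f-r\|^2_{L^2(0,T)}}{\varepsilon^2}+\frac{\|r\|_\beta^2}{R^2}\right]. \tag{10}
$$

It follows that a vector $C$ occurs in an admissible decomposition exactly when

$$
N_T\Big(h-\sum_kC_k\psi_k\Big)^2=\xi^2+(C-\hat C)^\dagger G\,(C-\hat C)\le1 .
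$$

The matrix $G$ is positive definite because the $\psi_k$ are linearly independent. Projecting this ellipsoid onto coordinate $k$ gives Eq. (9). The data $h=0$ are compatible with both $C_k=\sigma_k$ and $C_k=-\sigma_k$. Every method misses one of these values by at least $\sigma_k$. ∎

The proof is unchanged if $\varepsilon^2$ is replaced by any bounded, positive, boundedly invertible error operator, with the corresponding change in Eq. (4). It can therefore be combined with the error models of Refs. [9–11]. If the remnant parameters are unknown, the compatible values of $C_k$ are the union of the disks (9) over all parameters for which $\xi\le1$.

## III. ROBUSTNESS OF THE EXTRACTED QNM COEFFICIENTS

### A. Criterion for assessing robustness

Theorem 1 leads to the following test.

**Robustness Criterion.** *A coefficient is robust at relative tolerance $\Delta$ if $\xi\le1$ and $\sigma_k\sqrt{1-\xi^2}\le\Delta\,|\hat C_k|$.*

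Under assumption (4), this test is necessary and sufficient. If it passes, the true coefficient is within $\Delta|\hat C_k|$ of the estimate. If it fails with $\xi\le1$, no estimate can guarantee that accuracy. If $\xi>1$, the data refute the assumption. When $\varepsilon$ and $R$ are only rough bounds, $\sigma_k$ itself is the safer error bar.

Stability tests cannot justify a smaller error bar in general. Suppose the data are exactly $h=\sum_kC_k^0\psi_k$. Every least-squares fit containing these modes returns $C^0$ at every start time, with or without greedy steps. The mismatch vanishes at the true remnant parameters. The three tests of Ref. [5] then have no instability to detect. Yet $\xi=0$, so the true coefficient can be anywhere within $\sigma_k$ of $C_k^0$. A perfect plateau is compatible with the full worst-case error.

### B. The optimal error

We now evaluate $\sigma_k$. Define

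$$
\theta_k=1-\frac{\delta_k}{\beta},\qquad 
a_k=\frac1{|v_k|}\left[\frac{2\beta}{\pi}\,|\omega_k|\sin\frac{\pi\delta_k}{\beta}\right]^{1/2}.
$$

Conjugating the data if necessary, take $\mathrm{Re}\,\omega_k>0$. For all modeled modes with $\mathrm{Re}\,\omega_j>0$, set

$$
Z_j=\omega_j^{\pi/\beta},\qquad 
B_{jl}=\frac{i\,v_j^\dagger v_l}{Z_j^*-Z_l},\qquad 
P_k=\left[B_{kk}(B^{-1})_{kk}\right]^{1/2}. \tag{11}
$$

Since $\delta_j<\beta$, each $Z_j$ lies in the lower half-plane. Thus $B$ is the mode matrix of an ordinary fit on $(0,\infty)$ with the frequencies $\omega_j$ replaced by $Z_j$.

**Theorem 2.** *For all $\varepsilon$, $R$ and $T$,*

$$
\sigma_k\ge a_k\,\varepsilon^{\theta_k}R^{1-\theta_k}. \tag{12}
$$

*This bound holds even if all other coefficients are known exactly. Now let $\varepsilon/R\to0$ with the modes and $\beta$ fixed. If $T=\infty$, or if $T/[\ln(R/\varepsilon)]^{1+3\beta/\pi}\to\infty$, then*

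$$
\boxed{\;\sigma_k=\big(1+o(1)\big)\,a_kP_k\;\varepsilon^{\theta_k}\,(\sqrt2R)^{1-\theta_k}.\;} \tag{13}
$$

*The constant $P_k$ satisfies*

$$
1\le P_k\le\prod_{j\ne k,\ \mathrm{Re}\,\omega_j>0}\left|\frac{Z_k-Z_j^*}{Z_k-Z_j}\right|, \tag{14}
$$

*with equality on the right for a single signal mode.*

*Proof.* We take $T=\infty$ here and treat the asymptotics for finite $T$ in Appendix A. The operator $\Sigma^{-1}$ multiplies Mellin transforms by

$$
W(s)=\frac1{\varepsilon^2+R^2\operatorname{sech}2\beta s},
$$

so $G_{jl}=\int\tilde\psi_j^\dagger\tilde\psi_l\,W\,ds$.

*Step 1: rescaling the modes.* For $\mathrm{Re}\,\omega_j>0$, put $w_j=i\ln\omega_j=\delta_j+i\ln|\omega_j|$. Euler's integral and the identity $|\Gamma(\tfrac12+is)|^2=\pi/\cosh\pi s$ give

$$
\tilde\psi_j=v_j\frac{\Gamma(\frac12+is)}{\sqrt{2\pi}}(i\omega_j)^{-1/2-is}
=\frac{U(s)\,v_j\,\omega_j^{-1/2}e^{-sw_j}}{\sqrt{1+e^{-2\pi s}}},
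$$

where $|U|=1$ and $U$ does not depend on $j$. Define $s_*$, $u$ and $d_j$ by

$$
e^{\beta s_*}=\sqrt2R/\varepsilon,\qquad s=s_*+u,\qquad d_j=\omega_j^{-1/2}e^{-s_*w_j}.
$$

Then

$$
\frac{\varepsilon}{d_j}\sqrt W\,\tilde\psi_j=U\sqrt m\;v_j\,e^{-uw_j},\qquad
\frac1m=\big(1+e^{-2\pi s}\big)\left(1+\frac{e^{-2\beta u}}{1+e^{-4\beta s}}\right). \tag{15}
$$

The ratio $(1+e^{-2\pi s})/(1+e^{-4\beta s})$ is at least $1/2$ for $s\ge0$. It is at least $1$ for $s<0$, because $4\beta\le2\pi$. Hence

$$
m\le\big(1+\tfrac12e^{-2\beta u}\big)^{-1}. \tag{16}
$$

We will also use the beta integral

$$
\int_{-\infty}^\infty\frac{e^{-u\zeta}\,du}{1+e^{-2\beta u}}=\frac{\pi}{2\beta\sin(\pi\zeta/2\beta)},\qquad 0<\mathrm{Re}\,\zeta<2\beta. \tag{17}
$$

*Step 2: the lower bound.* Insert Eq. (16) into Eq. (15), shift $u$ by $\ln2/(2\beta)$, and apply Eq. (17) with $\zeta=2\delta_k$. This gives

$$
G_{kk}\le \frac{|v_k|^2|d_k|^2}{\varepsilon^2}\,\frac{2^{\delta_k/\beta}\,\pi}{2\beta\sin(\pi\delta_k/\beta)}
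=\frac1{a_k^2\,\varepsilon^{2\theta_k}R^{2-2\theta_k}},
$$

where we used $|d_k|^{-2}=|\omega_k|(2R^2/\varepsilon^2)^{\delta_k/\beta}$. Now $\sigma_k\ge G_{kk}^{-1/2}$, and $G_{kk}^{-1/2}$ is the optimal error when all other coefficients are known. By Eq. (10), shortening the interval can only decrease $G_{kk}$. This proves Eq. (12) for every $T$.

*Step 3: the limiting matrix.* As $s_*\to\infty$ at fixed $u$, we have $m\to(1+e^{-2\beta u})^{-1}$. Since $0<\delta_j<\beta$, Eq. (16) and dominated convergence show that $\sqrt m\,e^{-uw_j}$ converges in $L^2(du)$. Therefore

$$
\frac{\varepsilon^2G_{jl}}{d_j^*d_l}\longrightarrow H_{jl}=\frac{\pi\,v_j^\dagger v_l}{2\beta\sin[\pi(w_j^*+w_l)/2\beta]} . \tag{18}
$$

The matrix $H$ is positive definite, because the functions $v_je^{-uw_j}$ are linearly independent.

Complex conjugation sends $\omega$ to $-\omega^*$ and $\tilde f(s)$ to $\tilde f(-s)^*$. The same argument thus applies to the modes with $\mathrm{Re}\,\omega_j<0$, with $s=-s_*-u$. The moduli of the two groups of rescaled functions converge in $L^2$ about centers separated by $2s_*\to\infty$. Their mutual inner products tend to zero. The full rescaled matrix therefore has a positive definite, block diagonal limit, and

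$$
\sigma_k^2=\big(1+o(1)\big)\,\varepsilon^2|d_k|^{-2}(H^{-1})_{kk}. \tag{19}
$$

*Step 4: the constant.* With $\eta_j=\omega_j^{q}$ we have $Z_j=\eta_j^2$ and

$$
\sin\frac{\pi(w_j^*+w_l)}{2\beta}=\frac{Z_j^*-Z_l}{2i\,\eta_j^*\eta_l}.
$$

Hence $H_{jl}=(\pi/\beta)\,\eta_j^*B_{jl}\,\eta_l$, and so $(H^{-1})_{kk}=P_k^2/H_{kk}$. Equation (18) gives $H_{kk}=|\omega_k|/a_k^2$. Substitution into Eq. (19) yields Eq. (13).

Finally, $1/P_k$ is the distance from the normalized function $v_ke^{-iZ_kt}$ to the span of the other $v_je^{-iZ_jt}$. It is at most $1$. For $p=1$, Cauchy's determinant formula gives the product in Eq. (14). For $p>1$, projecting all the functions onto the direction $v_k$ cannot increase this distance, which gives the inequality. ∎

The exponent depends only on the damping angle of the mode being measured and on $\beta$. The other modeled modes affect only the constant. To leading order, modes of the opposite frequency sign can be added at no cost. Equation (14) also shows that spherical-spheroidal mixing never makes the factor $P_k$ larger than it is for a single signal mode.

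The condition $\delta_k<\beta$ is essential. If $\delta_k>\beta$, then $\psi_k\in H_\beta$ by Eq. (2). Its coefficient is then ambiguous by $R/\|\psi_k\|_\beta$ even for exact data.

### C. The limit set by the branch cut

Take $\beta=\pi/2$. The space $H_\beta$ then consists of the integrals (3), and $K(t,t')=1/[\pi(t+t')]$. Suppose that all other QNMs are known, and that the cut is constrained only by $\pi\|\varrho\|^2\le R^2$. Equation (12) shows that every method has worst-case error at least

$$
\frac{\sqrt{|\omega_k|\sin2\delta_k}}{|v_k|}\;\varepsilon^{\theta_k^{\rm cut}}R^{1-\theta_k^{\rm cut}},\qquad 
\theta_k^{\rm cut}=\frac2\pi\arctan\left|\frac{\mathrm{Re}\,\omega_k}{\mathrm{Im}\,\omega_k}\right|. \tag{20}
$$

By Eq. (13), this exponent is attained. Table I evaluates it for a spin close to that of the remnant in Ref. [5].

| QNM | $M_f\omega$ | $\delta$ | $\theta^{\rm cut}$ | $1/\theta^{\rm cut}$ |
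|---|---|---|---|---|
| $(2,2,0,+)$ | $0.533-0.081i$ | 0.15 | 0.90 | 1.1 |
| $(2,2,1,+)$ | $0.521-0.244i$ | 0.44 | 0.72 | 1.4 |
| $(2,2,2,+)$ | $0.500-0.412i$ | 0.69 | 0.56 | 1.8 |
| $(2,2,3,+)$ | $0.471-0.584i$ | 0.89 | 0.43 | 2.3 |

TABLE I. Optimal exponents in the presence of an unknown branch cut, for dimensionless spin $0.7$. The frequencies are standard Kerr values [22]. The last column is the asymptotic number of extra digits of waveform accuracy needed for one extra digit in the coefficient.

## IV. ROBUSTNESS AND THE GREEDY ALGORITHM

Theorem 2 measures the most that freezing coefficients can achieve. If some coefficients are known exactly from an independent source, their modes drop out of Eq. (11). The optimal error then improves by at most the constant factor $P_k$, asymptotically, and its exponent does not change. If the frozen values come from the same data, Theorem 1 shows that they bring no gain over the sector fit.

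Conventional fits fall well short of this optimum. Call an estimate *conventional* if it is a linear combination of the overlaps

$$
\int_{\tau_s}^{\tau_s'}\psi_j^\dagger h\,dt,\qquad j=1,\dots,J,\quad s=1,\dots,S. \tag{21}
$$

The $J$ modes may have any damping angles. This class includes least squares and the eigenvalue method [2]. It also includes greedy and fit-and-subtract schemes with a separate window at each stage, and averages of these. We require the estimate of $C_k$ to equal $1$ when $h=\psi_k$, since otherwise its worst-case error is infinite.

**Theorem 3.** *Let $\beta<\pi/2$.*

*(a) Every conventional estimate has worst-case error at least $cR$, even with $n=0$. The constant $c>0$ depends only on the modes, $S$ and $\beta$, and not on the windows.*

*(b) Let $p=1$, $v_j=1$, $T=\infty$ and $n=0$. For $\mu>0$, set*

$$
x=\frac{\gamma_k}{(1+|\omega_k|/\mu)^2},\qquad r(t)=R\sqrt{2x\cos\beta}\;e^{-xt}.
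$$

*Consider any finite fitting model that contains the modes of Eq. (1) and has $|\omega_j|\ge\mu$ for all $j$. For every start time $\tau\ge0$, the least-squares fit on $(\tau,\infty)$ misses $C_k$ by at least $R\sqrt{2x\cos\beta}\,\sin\delta_k$. The same holds if other coefficients are frozen at their exact values.*

The proof is in Appendix B. In part (b), one remainder defeats every start time and every number of overtones at once. The worst-case error of a conventional fit thus exceeds that of the sector fit by a factor that grows at least as $(R/\varepsilon)^{\theta_k}$.

Reference [5] also takes medians over fits, which is a nonlinear operation. Theorem 3 does not cover that step, but Theorems 1 and 2 do.

The advantage of the sector fit does not require a slowly decaying tail. In the setting of part (b), fix the model and let $r$ be one omitted sinusoid in $H_\beta$ with damping rate $\gamma'>\gamma_k$. By Eq. (B1), the bias of the fit is a nonzero constant times $Re^{-(\gamma'-\gamma_k)\tau}$. By the Cauchy–Schwarz inequality, its worst-case error from $n$ is at least $\varepsilon\sqrt{2\gamma_k}\,e^{\gamma_k\tau}$. For every $\tau$, the larger of the two is at least a constant times

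$$
\varepsilon^{1-\gamma_k/\gamma'}R^{\gamma_k/\gamma'}.
$$

The sector fit has the better exponent whenever $\gamma'<\beta\gamma_k/\delta_k$.

If the remainder is known to decay faster than this, that knowledge should be used. One can bound $\|e^{\gamma't}r\|_\beta$ and replace $K$ by $e^{-\gamma'(t+t')}K(t,t')$. Theorem 1 holds for this class with the same proof, although we have not derived the analog of Eq. (13).

## V. CONCLUSION

We have given a necessary and sufficient criterion for the robustness of a QNM coefficient in the presence of numerical error and a remainder analytic in a sector. A single linear fit supplies the estimate, its guaranteed error and a test of the assumptions. Its worst-case error is the smallest possible and obeys the law (13). This error vanishes with the numerical error, while that of ordinary and greedy least-squares fits does not.

The guarantees are conditional on Eq. (4), so $\beta$, $R$ and $\varepsilon$ must be supplied. Some such input is unavoidable, because an unrestricted remainder could contain $\psi_k$ itself. The lower bounds concern the whole class of admissible remainders. A more specific description of the tail could reduce the error further.

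We have not applied the fit to an NR waveform, and we make no claim about which coefficients in Ref. [5] pass the criterion. Such an application is the natural next step. It requires only that the inner product in an existing multimode code be replaced by the one in Eq. (8).

## APPENDIX A: FITTING INTERVALS OF FINITE LENGTH

We complete the proof of Theorem 2 by showing that

$$
\big(1-o(1)\big)N_\infty(f)\le N_T(f)\le N_\infty(f) \tag{A1}
$$

uniformly over $f=\sum_kc_k\psi_k$. The matrices $G$ for the two intervals then agree as quadratic forms up to a factor $1+o(1)$, and so do their inverses. The upper bound follows from Eq. (10).

For the lower bound, take $\varepsilon<R$ and introduce the analytic cutoff

$$
\varphi(t)=e^{-(t/T_1)^q},\qquad T_1=\frac{T}{[2\ln(R/\varepsilon)]^{1/q}} .
$$

On the closed sector, $\mathrm{Re}\,t^q\ge0$. Hence $|\varphi|\le1$ and $|1-\varphi|\le|t/T_1|^q$ there. For real $t\ge T$ we have $\varphi\le(\varepsilon/R)^2$.

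Let $r$ be the minimizer in Eq. (10) for $N_T(f)$. Using $\varphi r$ as a trial function for $N_\infty(\varphi f)$ gives

$$
N_\infty(\varphi f)^2\le N_T(f)^2+\frac{\varepsilon^2}{R^4}\|f-r\|^2_{L^2(0,\infty)} .
$$

On $(0,\infty)$ we have $\|r\|\le\|r\|_\beta\le RN_\infty(f)$. Since $\Sigma\le2R^2$, we also have $\|f\|\le\sqrt2RN_\infty(f)$. Thus

$$
N_\infty(\varphi f)^2\le N_T(f)^2+9(\varepsilon/R)^2N_\infty(f)^2. \tag{A2}
$$

It remains to bound $f_k=(1-\varphi)\psi_k$. By conjugation, assume $\mathrm{Re}\,\omega_k>0$. On a ray with $-\beta\le\vartheta<\delta_k$,

$$
|\psi_k(\rho e^{i\vartheta})|=|v_k|\,e^{-|\omega_k|\rho\sin(\delta_k-\vartheta)}
$$

decays, so Eq. (5) applies to $f_k$.

First choose $\vartheta=\delta_k-1/s_*$, which is positive for large $s_*$. The left side of Eq. (5) is then $O(s_*^{2q+1}T_1^{-2q})$. For $s\ge0$,

$$
W\le\varepsilon^{-2}\min(1,2e^{2\beta u})\le2\varepsilon^{-2}e^{2\vartheta(s-s_*)}.
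$$

Next choose $\vartheta=-\beta$, for which the left side of Eq. (5) is $O(1)$. For $s<0$ we have $W\le R^{-2}e^{-2\beta s}$. Adding the two ranges of $s$ gives

$$
N_\infty(f_k)^2\le\varepsilon^{-2}e^{-2\delta_ks_*}\,O\!\left(s_*^{2q+1}T_1^{-2q}+e^{-2(\beta-\delta_k)s_*}\right).
$$

The hypothesis on $T$ is equivalent to $T_1/s_*^{1+1/(2q)}\to\infty$, so the bracket tends to zero. By Eq. (18), $N_\infty(\psi_k)^2$ is comparable to $\varepsilon^{-2}e^{-2\delta_ks_*}$. Hence $N_\infty(f_k)=o(N_\infty(\psi_k))$.

Because the rescaled matrix has a positive definite limit, $\sum_k|c_k|N_\infty(\psi_k)=O(N_\infty(f))$ uniformly in $c$. It follows that $N_\infty((1-\varphi)f)=o(N_\infty(f))$. The triangle inequality and Eq. (A2) now give Eq. (A1). ∎

## APPENDIX B: DETAILS OF THE ERROR FLOOR

We prove Theorem 3. Write $\lambda_j=i\omega_j$, and let $F(z)$ be the estimate of $C_k$ returned for the data $v_ke^{-zt}$. Then $F(\lambda_k)=1$.

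For real $x>0$, Eq. (2) shows that the remainder $R\sqrt{2x\cos\beta}\,v_ke^{-xt}/|v_k|$ has norm $R$. It produces an error

$$
R\sqrt{2x\cos\beta}\,|F(x)|/|v_k|.
$$

We therefore need lower bounds for $|F|$ on the positive axis.

*Part (a).* We use an interpolation argument of the kind introduced by Turán [23]. Let $Q(z)=\prod_{j=1}^J(z+\lambda_j^*)$. Evaluating the overlaps (21) gives

$$
\Phi(z)\equiv Q(z)F(z)=\sum_e p_e(z)\,e^{-zt_e}.
$$

Here the $t_e\ge0$ are the distinct finite endpoints of the windows, of which there are at most $2S$. Each $p_e$ is a polynomial of degree less than $J$.

Set $D=2SJ$, $b=\gamma_k/D$ and $y=e^{-bt}$. Since $z^le^{-zt}=(-\partial_t)^le^{-zt}$, we can write $\Phi(z)=\Lambda[y^{z/b}]$. The functional $\Lambda$ does not depend on $z$. It is a combination of derivatives of order less than $J$ at the points $y_e=e^{-bt_e}\in(0,1]$.

Put $\alpha=\lambda_k/b-1$, so that $\mathrm{Re}\,\alpha=D-1$. Let $g(y)=\sum_{l<D}g_ly^l$ be the Hermite interpolant of $y^\alpha$ with multiplicity $J$ at each $y_e$. Then

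$$
\Phi(\lambda_k)=\Lambda[y\,g]=\sum_{l=1}^{D}g_{l-1}\Phi(lb).
$$

For $l<D$, the $l$th derivative of $y^\alpha$ is bounded on $(0,1]$ by $l!\,|\binom\alpha l|$. By the Hermite–Genocchi formula, the divided differences of order $l$ are bounded by $|\binom\alpha l|$. The coefficients of the $l$th Newton basis polynomial have moduli summing to at most $2^l$. Hence

$$
\sum_l|g_l|\le L\equiv\sum_{l<D}2^l\left|\binom\alpha l\right|,
$$

independently of the windows. Since $\Phi(\lambda_k)=Q(\lambda_k)\ne0$, some $x\in\{b,2b,\dots,Db\}$ satisfies

$$
|F(x)|\ge\frac{|Q(\lambda_k)|}{L\,\max_{0\le x'\le\gamma_k}|Q(x')|}>0 .
$$

As $x\ge b$, this proves part (a).

*Part (b).* For $\tau=0$, $F$ is a linear combination of the functions $1/(z+\lambda_j^*)$, and it satisfies $F(\lambda_j)=\delta_{jk}$. These conditions determine it uniquely. Translating in time gives

$$
F(z)=e^{(\lambda_k-z)\tau}\,\frac{2\gamma_k}{z+\lambda_k^*}\prod_{j\ne k}\frac{b_j(z)}{b_j(\lambda_k)},\qquad 
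b_j(z)=\frac{z-\lambda_j}{z+\lambda_j^*}. \tag{B1}
$$

The $b_j$ are the rational filters of Ma *et al.* [24]. They obey

$$
|b_j(z)|^2=1-\frac{4\gamma_j\,\mathrm{Re}\,z}{|z+\lambda_j^*|^2}.
$$

We have $|x+\lambda_j^*|\ge|\lambda_j|$ and $|\lambda_k+\lambda_j^*|\le|\lambda_j|(1+|\omega_k|/\mu)$. For the stated value of $x$, these inequalities give $|b_j(x)|\ge|b_j(\lambda_k)|$ for every $j$. Since $x\le\gamma_k$, the exponential in Eq. (B1) has modulus at least $1$. Therefore

$$
|F(x)|\ge\frac{2\gamma_k}{x+|\omega_k|}\ge\frac{\gamma_k}{|\omega_k|}=\sin\delta_k .
$$

Freezing a coefficient at its exact value removes one factor from the product in Eq. (B1), which leaves this bound intact. ∎

## References

[1] M. Giesler, M. Isi, M. A. Scheel, and S. A. Teukolsky, arXiv:1903.08284.

[2] G. B. Cook, arXiv:2004.08347.

[3] V. Baibhav *et al.*, arXiv:2302.03050.

[4] M. H.-Y. Cheung *et al.*, arXiv:2310.04489.

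[5] L. Gao *et al.*, *Robustness of extracting quasinormal mode information from black hole merger simulations*, arXiv:2502.15921.

[6] K. Takahashi and H. Motohashi, arXiv:2311.12762.

[7] M. Giesler *et al.*, arXiv:2411.11269.

[8] K. Mitman *et al.*, arXiv:2503.09678.

[9] R. Dyer and C. J. Moore, arXiv:2510.11783 and arXiv:2510.13954.

[10] Y.-F. Wang, S. Ma, N. Khera, J. Su, and H. Yang, arXiv:2601.05734.

[11] N. Khera and H. Yang, arXiv:2610.20547.

[12] R. Li, arXiv:2604.17558.

[13] J. Redondo-Yuste, S. Yi, and E. Berti, arXiv:2612.29529.

[14] E. W. Leaver, Phys. Rev. D **34**, 384 (1986).

[15] A. Gupta and N. Oshita, arXiv:2610.39058.

[16] M. Golomb and H. F. Weinberger, in *On Numerical Approximation*, edited by R. E. Langer (University of Wisconsin Press, 1959).

[17] K. Miller, SIAM J. Math. Anal. **1**, 52 (1970).

[18] J. G. McWhirter and E. R. Pike, J. Phys. A **11**, 1729 (1978).

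[19] Y. Grabovsky and N. Hovsepyan, arXiv:1907.13325.

[20] H. J. Brown and Y. Grabovsky, arXiv:2401.15178.

[21] R. E. A. C. Paley and N. Wiener, *Fourier Transforms in the Complex Domain* (American Mathematical Society, 1934), Chap. I.

[22] E. Berti, V. Cardoso, and C. M. Will, arXiv:gr-qc/0512160; G. B. Cook and M. Zalutskiy, Phys. Rev. D **90**, 124021 (2014).

[23] P. Turán, *On a New Method of Analysis and Its Applications* (Wiley, 1984).

[24] S. Ma *et al.*, Phys. Rev. D **106**, 084036 (2022).
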